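\documentclass{article}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\ee}{\varepsilon}
\newcommand{\G}{\mathbb G}
\newcommand{\Green}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The fractional Schr\"odinger equation \\ with arbitrary Borel potential and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

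\begin{abstract}
Let $L$ be a fractional Laplacian of order $2s$, $0<s<1$, on a bounded domain $\Omega$, and let $V:\Omega\to[0,+\infty]$ be any Borel function. We determine the measures $\mu$ for which $Lu+Vu=\mu$ has a solution. The answer is given by two Wiener tests. The first one describes the set $N$ where the strong maximum principle fails. The second one, written in terms of torsional rigidities of small balls, selects a subset $\Sigma\subset N$. If $\Sigma$ is null for the harmonic measure of $N$, the problem is solvable exactly when $|\mu|(N)=0$. Otherwise it is solvable for no nonzero $\mu\ge0$. Both cases occur for every $s$. Earlier criteria for nonlocal operators required $V$ to have finitely many singular points or, more generally, to be locally quasi-integrable. The proof rests on a two-sided estimate for the quotient of the torsion functions of two ordered potentials, with constants independent of both.
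\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and outline of results}

This paper is about the solvability of
\begin{equation}\tag{P$_V$}\label{PV}
\begin{dcases}
Lu+Vu=\mu & \Omega,\\
u=0 & \partial\Omega\ (\text{resp. }\Omega^c).
\end{dcases}
\end{equation}
Here $\Omega\subset\mathbb R^n$ is a bounded domain, $0<s<1$, $n>2s$, and $L$ is an operator of order $2s$ such as the restricted or the spectral fractional Laplacian. The datum is a Radon measure. Of the potential $V:\Omega\to[0,+\infty]$ we ask only that it be Borel measurable.

Let $\Green=L^{-1}$ be the Green operator, let $\theta=\Green(1)$, and let $\cM$ be the space of signed Radon measures on $\Omega$ with $\int\theta\,d|\mu|<\infty$. These are the measures for which $\Green(|\mu|)\in L^1(\Omega)$. We use the convention $\infty\cdot0=0$.

\begin{definition}
A (dual) solution of \eqref{PV} with datum $\mu\in\cM$ is a function $u\in L^1(\Omega)$ such that $Vu\,\theta\in L^1(\Omega)$ and $u=\Green(\mu-Vu)$. The set of incompatible points is
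\[
Z=\{x\in\Omega:\ \text{\eqref{PV} has no solution with }\mu=\delta_x\}.
\]
\end{definition}
For finite $\mu$ every solution satisfies $Vu\in L^1(\Omega)$, by Theorem \ref{thm:structure}. So these are the notions used by G\'omez-Castro and V\'azquez \cite{GV}.

\paragraph{Previous work.}
In \cite{GV} the potential is bounded away from a finite set, and the main theorem says that \eqref{PV} is solvable if and only if $|\mu|(Z)=0$. The set $Z$ is identified there with the zero set
\begin{equation}\label{defN}
N=\{x\in\Omega: u_V(x)=0\},\qquad u_V=\lim_{k\to\infty}(L+V\wedge k)^{-1}1 .
\end{equation}
The last section of \cite{GV} proposes that, for every Borel potential, a solution exists if and only if the datum does not charge $N$.

Klimsiak \cite{K1,K2} proved such a criterion for general Dirichlet operators and potentials that are smooth measures. For a function $V$ this means local quasi-integrability, and it forces $N$ to have zero capacity. He describes $N$ by an integral test on fine neighbourhoods. For an arbitrary Borel function, \cite[Theorem 4]{K2} contains the alternative that there is no nontrivial positive supersolution at all, with no criterion on $V$ to decide it.

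For the classical Laplacian, Orsina and Ponce \cite{OP} treat all Borel potentials and prove that $\mu\ge0$ is admissible if and only if $\mu(Z)=0$. Their set $Z$ is defined through the solutions of the equation, and their examples show that it can be much larger than $N$. In dimension one it is described explicitly in \cite{BST}.

We characterize both $Z$ and the admissible measures for all Borel potentials and all $0<s<1$.

\subsection{Outline of results}

Let $\cE$ be the quadratic form of $L$ and $H$ its domain. For an open set $D\subset\Omega$, let $H(D)$ consist of the functions of $H$ that vanish a.e.\ outside $D$.

\paragraph{The zero set. First Wiener test.}
For a ball $B\subset\Omega$ put
\[
m_V(B)=\sup\Big\{\int W:\ 0\le W\le V\one_B,\quad \sup_{z\in\mathbb R^n}\int\frac{W(y)}{|z-y|^{n-2s}}\,dy\le1\Big\}.
\]
Theorem \ref{thm:first} gives two-sided bounds for $u_V$, which imply
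\begin{equation}\label{test1}
x\in N\iff\int_0\frac{m_V(B_r(x))}{r^{n-2s}}\,\frac{dr}r=+\infty .
\end{equation}
The integral is taken near $r=0$. In particular $N$ depends on $L$ only through $s$.

\paragraph{The defect. Second Wiener test.}
Let $H_N$ be the space of functions of $H$ that vanish quasi-everywhere on $N$. We compare two torsional rigidities,
\begin{align*}
\tau_V(B)&=\max_{\varphi\in H(B)}\Big\{2\int\varphi-\cE(\varphi)-\int V\varphi^2\Big\},\\
\tau(B\setminus N)&=\max_{\varphi\in H(B)\cap H_N}\Big\{2\int\varphi-\cE(\varphi)\Big\}.
\end{align*}
We will see that $\tau(B\setminus N)=\lim_{t\downarrow0}\tau_{tV}(B)\ge\tau_V(B)$. The difference measures what $V$ does beyond imposing a Dirichlet condition on $N$. Define
\begin{equation}\label{test2}
\Sigma=\Big\{x\in N:\ \int_0\frac{\tau(B_r(x)\setminus N)-\tau_V(B_r(x))}{r^{n+2s}}\,\frac{dr}r<+\infty\Big\}.
\end{equation}
Let $v$ be the torsion function of $\Omega\setminus N$, that is, the $\cE$-orthogonal projection of $\theta$ on $H_N$. Then
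\begin{equation}\label{defomega}
\omega=1-Lv
\end{equation}
is a nonnegative measure carried by $N$. It is the balayage of the Lebesgue measure onto $N$, and we call it the harmonic measure of $N$. It depends only on $L$ and $N$.

When $V$ is approximated by $V\wedge k$, part of the absorption term may concentrate on $N$. We prove that, for every nonzero datum $\mu\ge0$ with $\mu(N)=0$, this defect has the same null sets as $\omega|_\Sigma$. For $\mu=dx$, Theorem \ref{thm:second} bounds its density from both sides.

\paragraph{Solvability. Characterization of $Z$.}
The main result is Theorem \ref{thm:main}. For every Borel potential,
\[
\begin{array}{lll}
\omega(\Sigma)=0 &\implies& Z=N,\ \text{ and \eqref{PV} is solvable if and only if }|\mu|(N)=0;\\[2pt]
\omega(\Sigma)>0 &\implies& Z=\Omega,\ \text{ and \eqref{PV} is solvable for no nonzero }\mu\ge0 .
\end{array}
\]
In the second case we also describe the admissible signed data. So the criterion proposed in \cite{GV} holds precisely when $\omega(\Sigma)=0$. For locally quasi-integrable potentials $\omega=0$, and the second test plays no role.

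\paragraph{Examples.}
Let $\Gamma\subset\Omega$ be a compact Ahlfors regular set of dimension $d\in(n-2s,n)$ and $V=\dist(\cdot,\Gamma)^{-\beta}$, $\beta>0$. In Section \ref{sec:examples} we find
\[
Z=\emptyset\ \text{ if }\beta<n-d,\qquad Z=\Omega\ \text{ if }n-d\le\beta<2s,\qquad Z=\Gamma\ \text{ if }\beta\ge2s .
\]
We also show that, with $N=\Gamma$ fixed, $\Sigma$ can be any compact subset of $\Gamma$. Hence any criterion has to detect the compact null sets of $\omega$. Finally, we show that the integral test of \cite[Theorem 10.2]{GV} must be replaced by \eqref{test1} already for a single singular point.

\paragraph{Comments.}
Test \eqref{test1} is a fractional counterpart of the Wiener criterion of Dal Maso and Mosco \cite{DM}. For Dirichlet problems without potential see \cite{Bj,KLL}. The closest relatives of \eqref{test2} known to us are the criteria for minimal thinness in fat open sets \cite{KSV} and the study of the Hopf lemma in \cite{PW}. Here $\Omega\setminus N$ need not even be open.

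Lemmas \ref{lem:lower} and \ref{lem:upper} are a form of the boundary Harnack principle in arbitrary open sets. The idea of factoring a solution into a torsion function and a tail is taken from Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}; see also \cite{BKuK,CC}. We include a proof for measurable kernels and potentials, which combines De Giorgi's iteration with tails \cite{DKP} and the energy method for dead cores \cite{ADS}. The approximation and duality arguments of Section \ref{sec:measures} follow \cite{GV,MO,OP}. The main new steps are Theorems \ref{thm:comparison} and \ref{thm:second}.

\subsection{Hypotheses on $L$}

Below, $K$ is any compact subset of $\Omega$ and $c_K>0$.
\begin{enumerate}[(L1)]
\item $L$ is the self-adjoint operator in $L^2(\Omega)$ associated with the closure $(\cE,H)$ of
\[
\cE(\varphi)=\frac12\iint_{\Omega\times\Omega}(\varphi(x)-\varphi(y))^2J(x,y)\,dx\,dy+\int_\Omega\kappa\varphi^2,\qquad\varphi\in C_c^\infty(\Omega).
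\]
Here $0\le\kappa\in L^1_{loc}(\Omega)$, $J$ is measurable and symmetric, $0\le J\le C|x-y|^{-n-2s}$, and $J\ge c_K|x-y|^{-n-2s}$ on $K\times K$.
\item $\Green=L^{-1}$ is given by a symmetric Borel kernel with $0\le\G\le C|x-y|^{2s-n}$, and $\G\ge c_K|x-y|^{2s-n}$ on $K\times K$.
\item $\Green$ maps $L^\infty(\Omega)$ into $C_0(\Omega)$, the continuous functions that vanish on $\partial\Omega$.
\end{enumerate}
Conditions (L2) and (L3) follow from the hypotheses of \cite{GV}. Condition (L1) is not among those hypotheses. It expresses the nonlocality of $L$, and it holds for the fractional operators considered there.

\subsection{Admissible operators}

Let $\Omega$ be smooth. For the restricted fractional Laplacian, $J=c_{n,s}|x-y|^{-n-2s}$ and $\kappa(x)=c_{n,s}\int_{\Omega^c}|x-y|^{-n-2s}dy$. The censored one, with $s>1/2$, has the same $J$ and $\kappa=0$. For the spectral one, if $p_t$ is the Dirichlet heat kernel,
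\[
J(x,y)=c_s\int_0^\infty p_t(x,y)\frac{dt}{t^{1+s}},\qquad
\kappa(x)=c_s\int_0^\infty\Big(1-\int_\Omega p_t(x,y)\,dy\Big)\frac{dt}{t^{1+s}},
\]
and (L1) follows from the Gaussian bounds. For the Green functions of these operators see \cite[Section 1.3]{GV} and \cite{BFV}.

\section{Green operators and torsion functions}

The letter $W$ denotes bounded nonnegative potentials, and $V_k=V\wedge k$. We write $\cE(\cdot,\cdot)$ for the bilinear form. It is a regular Dirichlet form, and $H$ is stable under multiplication by Lipschitz functions. By (L2) and the Hardy--Littlewood--Sobolev inequality, $\cE(\Green f)=\int f\Green f\le C\|f\|^2_{2n/(n+2s)}$. By duality,
\begin{equation}\label{sobolev}
\|\varphi\|_q^2\le C\,\cE(\varphi),\qquad \varphi\in H,\quad q=\frac{2n}{n-2s}.
\end{equation}
We use $\cE^{1/2}$ as the norm of $H$.

\subsection{Bounded potentials}

An inequality for $(L+W)w$ in an open set $D$ is understood against test functions $0\le\varphi\in H(D)$. If $h,\varphi\in H$, $\varphi\ge0$ and $\varphi=0$ on $\{h\le0\}$, then
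\begin{equation}\label{split}
\cE(h,\varphi)=\cE(h^+,\varphi)+\iint\varphi(x)h^-(y)J(x,y)\,dx\,dy .
\end{equation}
Taking $\varphi=h^+$ gives the comparison principle: if $(L+W)h\le0$ in $D$ and $h\le0$ outside $D$, then $h\le0$.

Let $\Green_W=(L+W)^{-1}$ and $u_W=\Green_W1$. For bounded $f\ge0$ we have $0\le\Green_Wf\le\Green f$, and $\Green_Wf$ decreases as $W$ increases. We always take the representative $\Green_Wf=\Green(f-W\Green_Wf)\in C_0(\Omega)$. Moreover,
\begin{equation}\label{resolvent}
\Green_{W_1}-\Green_{W_2}=\Green_{W_2}(W_2-W_1)\Green_{W_1},\qquad
\Green_W(W\theta)=\theta-u_W,\qquad \Green_W(W)\le1 .
\end{equation}
For the last bound, test the equation of $w=\Green_W(W)$ with $(w-1)^+$.

For $\mu\in\cM$ define $\Green_W\mu\in L^1(\Omega)$ by
\begin{equation}\label{duality}
\int f\,\Green_W\mu=\int\Green_Wf\,d\mu,\qquad f\in L^\infty(\Omega).
\end{equation}
This is possible because the right-hand side is bounded by $\int|f|\,\Green(|\mu|)$. In particular $\|\Green_W\mu\|_1\le\int\theta\,d|\mu|$. Using $W\Green f$ in \eqref{duality} shows that $u=\Green_W\mu$ solves $u=\Green(\mu-Wu)$. Conversely, testing that equation with $f-W\Green_Wf$ gives \eqref{duality}. So $\Green_W\mu$ is the only solution.

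For a ball $B\subset\Omega$ of radius $r$, let $T_B^W\in H(B)$ solve $(L+W)T=1$ in $B$. It increases with $B$, decreases with $W$, and satisfies
\begin{equation}\label{Tbound}
0\le T_B^W\le\Green_W\one_B\le\min\{u_W,\,Cr^{2s}\}.
\end{equation}
We have $\tau_W(B)=\int T_B^W$ and
\begin{equation}\label{taudiff}
\tau_{W_1}(B)-\tau_{W_2}(B)=\int(W_2-W_1)\,T_B^{W_1}T_B^{W_2}.
\end{equation}
The last two identities also hold for $\Omega$ in place of $B$, with $T_\Omega^W=u_W$.

\subsection{Monotone limits}

For Borel $V$ and bounded $f$ we define $\Green_Vf(x)=\lim_k\Green_{V_k}f(x)$ at every point. For $\mu\in\cM$ we define $\Green_V\mu=\lim_k\Green_{V_k}\mu$ in $L^1(\Omega)$. For nonnegative data these limits are monotone, and \eqref{duality} persists. The function $\Green_V\mu$ is the candidate solution (CSOLA) of \cite{GV}.

Fix a bounded $f$. For a Borel function $P\ge0$ put $I_P(\varphi)=2\int f\varphi-\cE(\varphi)-\int P\varphi^2$. On a closed subspace $Y\subset H$ this functional has a unique maximizer $\varphi_P$, and
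\begin{equation}\label{concave}
\cE(\varphi-\varphi_P)\le I_P(\varphi_P)-I_P(\varphi),\qquad\varphi\in Y .
\end{equation}
We need the following case of the monotone convergence theorems for forms \cite{Si}.

\begin{lemma}\label{lem:monotone}
\begin{enumerate}[\rm i)]
\item If $P_j\uparrow P$, the maxima and maximizers of $I_{P_j}$ on $Y$ converge to those of $I_P$.
\item As $t\downarrow0$, the maxima and maximizers of $I_{W+tP}$ on $Y$ converge to those of $I_W$ on the closure of $Y\cap L^2(P\,dx)$.
\end{enumerate}
The maximizers converge in the norm of $H$.
\end{lemma}
\begin{proof}
i) The $\varphi_{P_j}$ are bounded in $H$. A weak cluster point $\varphi$ satisfies $I_{P_i}(\varphi)\ge\lim_j\max I_{P_j}$ for each $i$, so $I_P(\varphi)\ge\lim_j\max I_{P_j}\ge\max I_P$. By \eqref{concave}, $\cE(\varphi_P-\varphi_{P_j})\le\max I_{P_j}-\max I_P\to0$.

ii) The maxima converge, since the suprema in $t$ and in $\varphi$ commute. Now apply \eqref{concave} to the limit problem, with $\varphi=\varphi_{W+tP}$.
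\end{proof}

In particular $\Green_Vf\in H\cap L^2(V\,dx)$, and
\begin{equation}\label{EL}
\cE(\Green_Vf,\varphi)+\int V\,\Green_Vf\,\varphi=\int f\varphi,\qquad\varphi\in H\cap L^2(V\,dx).
\end{equation}

\section{Estimates that do not depend on the potential}

From now on $K\subset\Omega$ is compact and $R\in(0,1]$ is such that $K'=\{y:\dist(y,K)\le8R\}\subset\Omega$. The constants $c,C$, and those hidden in $\asymp$, may depend on $L$, $K$ and $R$. \emph{Up to Section \ref{sec:main} they never depend on the potentials.} This section is devoted to the following result.

\begin{theorem}\label{thm:comparison}
Let $0\le W_0\le W_1$ be bounded, let $x\in K$ and
\[
D(x)=\int_0^R\frac{\tau_{W_0}(B_r(x))-\tau_{W_1}(B_r(x))}{r^{n+2s}}\,\frac{dr}r .
\]
Then $C^{-1}e^{-CD(x)}u_{W_0}(x)\le u_{W_1}(x)\le e^{-cD(x)}u_{W_0}(x)$.
\end{theorem}

\subsection{Comparison with the torsion function of a ball}

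We fix $W$ and write $T_B=T_B^W$. For $w\ge0$ let
\[
\Tail(w;x,r)=\int_{\Omega\setminus B_r(x)}\frac{w(y)}{|y-x|^{n+2s}}\,dy .
\]

\begin{lemma}\label{lem:lower}
Let $0\le w\in H$ satisfy $(L+W)w\ge m$ in a ball $B\subset\Omega$, where $m\ge0$ is a constant. Let $a=\operatorname{ess\,inf}_{x\in B}\int_{\Omega\setminus B}w(y)J(x,y)\,dy$. Then $w\ge(m+a)T_B$.
\end{lemma}
\begin{proof}
Let $h=(m+a)T_B-w$. Then $h^+\in H(B)$, and $h^-=w$ outside $B$. By \eqref{split},
\[
\cE(h^+)+a\int h^+\le\cE(h,h^+)+\int Whh^+\le a\int h^+ .
\]
Hence $h^+=0$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $0\le w\in H$ satisfy $(L+W)w\le m$ in $B_{2r}(x_0)\subset\Omega$, where $m\ge0$ is a constant. Then
\[
w\le\big(m+C\Tail(w;x_0,r)\big)\,T_{B_{2r}(x_0)}\qquad\text{a.e. in }B_r(x_0),
\]
with $C$ depending only on $L$.
\end{lemma}
\begin{proof}
Let $a\in(0,1)$ be a small constant, fixed at the end. Take any $M>a^{-1}\Tail(w;x_0,r)$ and put $z=(w-(m+M)T_{B_{2r}(x_0)})^+$. It suffices to show that $z=0$ in $B_r(x_0)$. If $\eta$ is Lipschitz with support in $B_{2r}(x_0)$, then \eqref{split} and $W\ge0$ give
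\[
\cE(z,\eta^2z)\le-M\int\eta^2z .
\]
The potential has disappeared. We will use only \eqref{sobolev} and the upper bound for $J$, whose constants are invariant under scaling. Replacing $z$ by $z(x_0+r\,\cdot)/(Mr^{2s})$, we may assume that $x_0=0$, $r=M=1$ and $\Tail(z;0,1)\le a$. Expanding $\cE(z,\eta^2z)$ we get
\begin{equation}\label{cacc}
\cE(\eta z)+\int\eta^2z\le\frac12\iint z(x)z(y)(\eta(x)-\eta(y))^2J(x,y)\,dx\,dy .
\end{equation}
For $1\le\rho<\rho'\le2$ and $h=\rho'-\rho$ we choose $0\le\eta\le1$ with $\eta=1$ in $B_\rho$, $\eta=0$ outside $B_{\rho+h/2}$ and $|\nabla\eta|\le2/h$. Since $s<1$, for any $A\subset B_2$ the contribution of $A\times A$ to the double integral is at most $Ch^{-2}\int_Az^2$. We also use the interpolation inequality $\|\cdot\|_2\le\|\cdot\|_1^{\vartheta}\|\cdot\|_q^{1-\vartheta}$, where $\vartheta=2s/(n+2s)$.

\textbf{Step 1. The tail controls the norm in $L^q(B_{3/2})$.} Let $Y(\rho)=\|z\|_{L^q(B_\rho)}$ and $\rho\ge3/2$. Take $A=B_{\rho'}\setminus B_1$, so that $\|z\|_{L^1(A)}\le Ca$. Up to symmetry, a pair outside $A\times A$ contributes to \eqref{cacc} only if $x\in B_1$ and $y\notin B_{3/2}$, or if $x\in\supp\eta$ and $y\notin B_{\rho'}$. In both cases $|x-y|\ge ch|y|$. By \eqref{sobolev} and Young's inequality,
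\[
Y(\rho)^2\le Ch^{-2}a^{2\vartheta}Y(\rho')^{2-2\vartheta}+Ch^{-n-2s}a\,Y(\rho')
\le\tfrac12Y(\rho')^2+Ch^{-p}a^2
\]
for some $p=p(n,s)$. Since $Y(2)<\infty$, the usual iteration lemma \cite[Lemma 6.1]{Gi} absorbs the first term and gives $Y(3/2)\le Ca$.

\textbf{Step 2. Vanishing in $B_1$.} Let $\rho_j=1+2^{-j-1}$, $X_j=\int_{B_{\rho_j}}z^2$ and $l_j=\int_{B_{\rho_j}}z$. Fix $b\in(0,1)$ with $(4b)^{1+\vartheta}\le b$ and $2^{n+2s}\,4b\le1/2$. We claim that, for $a$ small,
\begin{equation}\label{induction}
X_j\le C_0a^2b^j,\qquad l_j\le C_0a(4b)^j .
\end{equation}
Step 1 provides $C_0$ such that this holds for $j=0$. Assume it up to the index $j$, and take $\rho=\rho_{j+1}$, $\rho'=\rho_j$. If $x\in\supp\eta$ and $y\in B_{\rho_i}\setminus B_{\rho_{i+1}}$ with $i<j$, then $|x-y|\ge2^{-i-4}$. So for $x\in\supp\eta$,
\[
\int_{|y|\ge\rho_j}z(y)J(x,y)\,dy\le Ca+C\sum_{i<j}2^{i(n+2s)}l_i\le C'a\le\frac12 .
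\]
Thus the pairs outside $B_{\rho_j}\times B_{\rho_j}$ contribute at most $\frac12\int\eta^2z$ to \eqref{cacc}. It follows that
\[
Y(\rho_{j+1})^2+l_{j+1}\le C4^jX_j\le CC_0a^2(4b)^j .
\]
By interpolation, $X_{j+1}\le(CC_0a^2)^{1+\vartheta}b^j$. Both inequalities in \eqref{induction} follow for $j+1$, under a smallness condition on $a$ that does not depend on $j$. Letting $j\to\infty$ gives $z=0$ in $B_1$.
\end{proof}

\subsection{Consequences for $\Green_W$}

Let $B_r(x)\subset B'\subset\Omega$, where $B'$ is a ball of radius $r'$. Lemma \ref{lem:upper} applied to $T_{B'}$, together with \eqref{Tbound}, gives
\begin{equation}\label{doubling}
T_{B'}\le C(r'/r)^{2s}\,T_{B_r(x)}\qquad\text{in }B_{r/2}(x).
\end{equation}
Next, for $x\in K$ and $r\le4R$,
\begin{equation}\label{factor}
u_W\asymp F\,T_{B_r(x)}\quad\text{in }B_{r/2}(x),\qquad\text{where }F=1+\Tail(u_W;x,r)\le Cr^{-2s}.
\end{equation}
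The upper bound follows from Lemma \ref{lem:upper} and \eqref{doubling}. The lower bound follows from Lemma \ref{lem:lower}, because the part of the tail coming from $\Omega\setminus K'$ is bounded by a constant. Taking $W=0$ and using $\theta\ge c$ on $K'$, we obtain
\begin{equation}\label{T0}
T^0_{B_r(x)}\ge cr^{2s}\qquad\text{in }B_{r/2}(x).
\end{equation}

\begin{lemma}\label{lem:far}
Let $x\in\Omega$ and $0\le f\in L^\infty(\Omega)$.
\begin{enumerate}[\rm i)]
\item If $f=0$ in $B_\ee(x)\subset\Omega$, then $\Green_Wf(x)\le C\ee^{-n-2s}u_W(x)\int fu_W$.
\item For each $y\in\Omega\setminus\{x\}$ there are a ball $B$ centred at $y$ and $c_{x,y}>0$, both independent of $W$ and $f$, such that $\Green_Wf(x)\ge c_{x,y}\,u_W(x)\int_Bfu_W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w=\Green_Wf$. Since $w$ and $u_W$ are continuous, it suffices to prove the bounds a.e.\ near $x$. Part i) follows from Lemma \ref{lem:upper}, \eqref{Tbound} and $\int w=\int fu_W$. For ii) take $K=\{x,y\}$ and $R<|x-y|/2$. By Lemma \ref{lem:lower},
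\[
w\ge c\,T_{B_R(x)}\int_{B_R(y)}w=c\,T_{B_R(x)}\int f\,\Green_W\one_{B_R(y)}\ge c\,T_{B_R(x)}\int f\,T_{B_R(y)} .
\]
Now use \eqref{factor} at $x$ and at $y$.
\end{proof}

\begin{lemma}\label{lem:annulus}
Let $x\in K$, $r\le4R$, $A=B_{r/4}(x)\setminus B_{r/8}(x)$ and $0\le g\in L^\infty(\Omega)$. Then
\[
\Green_W(\one_A\,g\,u_W)(x)\asymp u_W(x)\,r^{-n-2s}\int_Ag\,T_{B_r(x)}^2 .
\]
\end{lemma}
\begin{proof}
Balls are centred at $x$ unless indicated, and $T=T_{B_r}$. Let $f\ge0$ be bounded and vanish outside $A$, and let $w=\Green_Wf$. We show that
\begin{equation}\label{product}
w\asymp r^{-n-2s}\,T\int fT\qquad\text{a.e. in }B_{r/32}.
\end{equation}
The lemma follows by taking $f=\one_Agu_W$, using \eqref{factor} on $A$ and on $B_{r/32}$, and then using continuity at $x$.

\textbf{Step 1. Upper bound.} Let $h(y)=|y-x|^{-n-2s}\one_{\Omega\setminus B_{r/16}}(y)$. Since $(L+W)w=0$ in $B_{r/8}$, Lemma \ref{lem:upper} gives
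\[
w\le CT\int hw=CT\int f\,\Green_Wh\qquad\text{in }B_{r/16}.
\]
We have $h\le Cr^{-n-2s}$ and $\Green_Wh\le C(r^{2s}\|h\|_\infty+r^{2s-n}\|h\|_1)\le Cr^{-n}$. A second use of Lemma \ref{lem:upper} gives $\Green_Wh\le Cr^{-n-2s}T$ in $B_{r/2}\supset A$.

\textbf{Step 2. Lower bound.} Let $A'=B_r\setminus B_{r/16}$. By Lemma \ref{lem:lower} in $B_{r/16}$ and \eqref{doubling},
\[
w\ge cr^{-n-2s}\,T\int_{A'}w=cr^{-n-2s}\,T\int f\,\Green_W\one_{A'}\qquad\text{in }B_{r/32}.
\]
For $y\in A$ we have $B_{r/16}(y)\subset A'$. So $\Green_W\one_{A'}\ge T_{B_{r/16}(y)}\ge cT$ in $B_{r/32}(y)$, again by \eqref{doubling}. Hence $\Green_W\one_{A'}\ge cT$ a.e.\ in $A$, and \eqref{product} is proved.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comparison}}

Let $g=W_1-W_0$ and $W_t=W_0+tg$. Write $u_t=u_{W_t}$ and $T_r=T^{W_t}_{B_r(x)}$. Put
\[
a(t)=\int_0^Rr^{-n-2s}\Big(\int g\,T_r^2\Big)\frac{dr}r,\qquad b(t)=\int g\,u_t^2 .
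\]
These functions are bounded, by \eqref{Tbound}. From \eqref{taudiff} we get $\partial_t\tau_{W_t}(B_r(x))=-\int gT_r^2$ and $\partial_t\int u_t=-b(t)$. Therefore
\begin{equation}\label{intab}
\int_0^1a(t)\,dt=D(x),\qquad\int_0^1b(t)\,dt\le\int\theta .
\end{equation}
By \eqref{resolvent}, $\partial_tu_t(x)=-\Green_{W_t}(gu_t)(x)$.

Let $r_j=2^{2-j}R$. The annuli $A_j=B_{r_j/4}(x)\setminus B_{r_j/8}(x)$, $j\ge0$, form a partition of $B_R(x)\setminus\{x\}$. With $S_j=r_j^{-n-2s}\int_{A_j}gT_{r_j}^2$ we have
\[
c\sum_{j\ge3}S_j\le a(t)\le C\sum_{j\ge0}S_j .
\]
For the first inequality, use $T_r\ge T_{r_j}$ when $r_j<r<2r_j$. For the second, note that $T_r=0$ on $A_j$ if $r\le r_j/8$. Otherwise $T_r\le C(r/r_j)^{2s}T_{r_j}$ on $A_j$, by monotonicity and \eqref{doubling}. The resulting integral in $r$ is at most $Cr_j^{-n-2s}$ because $4s<n+2s$.

We apply Lemma \ref{lem:annulus} on the annuli. For the upper bound we use Lemma \ref{lem:far}\,i) outside $B_{R/8}(x)$. This gives
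\[
c\,a(t)\,u_t(x)\le-\partial_tu_t(x)\le C\big(a(t)+b(t)\big)u_t(x).
\]
Integrating and using \eqref{intab} we obtain the theorem. \qed

\section{The zero set $N$. First Wiener test}

\begin{theorem}\label{thm:first}
Let $V:\Omega\to[0,+\infty]$ be Borel, $x\in K$, and $\cA(x)=\int_0^Rr^{2s-n}m_V(B_r(x))\,\frac{dr}r$. Then
\[
C^{-1}e^{-C\cA(x)}\le u_V(x)\le Ce^{-c\cA(x)} .
\]
In particular \eqref{test1} holds. If $0\le f\in L^\infty(\Omega)$ and $\int_{\Omega\setminus N}f>0$, then $\{\Green_Vf=0\}=N$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:comparison} to $W_0=0$ and $W_1=V_k$, and let $k\to\infty$ by Lemma \ref{lem:monotone}. Taking $z=x$ in the definition of $m_V$ shows that $m_V(B_r(x))\le r^{n-2s}$. So for the estimate it suffices to prove, with $B=B_r(x)$ and $r\le R$, that
\[
c\,r^{4s}m_V(B_{r/2}(x))\le\tau_0(B)-\tau_V(B)\le Cr^{4s}m_V(B).
\]

\textbf{Step 1. Lower bound.} Let $W$ be admissible for $m_V(B_{r/2}(x))$. By truncation we may take it bounded. For $0<\ee\le1$ the comparison principle gives $T_B^0-T_B^{\ee W}\le\Green(\ee WT_B^{\ee W})\le C\ee r^{2s}$. By \eqref{T0} we can fix $\ee$ so that $T_B^{\ee W}\ge cr^{2s}$ in $B_{r/2}(x)$. Then, by \eqref{taudiff},
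\[
\tau_0(B)-\tau_V(B)\ge\tau_0(B)-\tau_{\ee W}(B)\ge c\,r^{4s}\int W .
\]

\textbf{Step 2. Upper bound.} We may assume that $V$ is bounded and vanishes outside $B$. Let $e=\Green_V(V)\in[0,1]$ and $W=V(1-e)$, so that $\Green W=e$. By (L2), $\int W(y)|z-y|^{2s-n}dy\le C$ for $z\in B_{2r}(x)$. For other $z$ this integral does not exceed its value at $x$. Hence $\int W\le Cm_V(B)$. By \eqref{taudiff}, \eqref{Tbound} and symmetry,
\[
\tau_0(B)-\tau_V(B)\le Cr^{2s}\int V\,\Green_V\one_B=Cr^{2s}\int_Be=Cr^{2s}\int W\,\Green\one_B\le Cr^{4s}m_V(B).
\]

\textbf{Step 3. Zeros of $\Green_Vf$.} We have $\Green_Vf\le\|f\|_\infty u_V$, so $\Green_Vf=0$ on $N$. If $x\notin N$, choose $y\ne x$ in the support of the measure $fu_V\,dy$ and pass to the limit in Lemma \ref{lem:far}\,ii). This gives $\Green_Vf(x)>0$.
\end{proof}

\section{Measure data: limit of approximations and defect}\label{sec:measures}

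\begin{theorem}\label{thm:structure}
For every Borel $V:\Omega\to[0,+\infty]$ there is a positive linear map $\Lambda=\Lambda_V:\cM\to\cM$ with the following properties.
\begin{enumerate}[\rm i)]
\item $V_k\Green_{V_k}\mu\to V\Green_V\mu+\Lambda\mu$ vaguely, and $\Green_V\mu$ solves \eqref{PV} with the reduced datum $\mu_r=\mu-\Lambda\mu$. Also $\|V\Green_V\mu\|_1\le|\mu|(\Omega)$.
\item \eqref{PV} has a solution if and only if $\Lambda\mu=0$. The solution is then $\Green_V\mu$.
\item $\Lambda\mu$ is carried by $N$, and $\Lambda\mu=\int\Lambda\delta_x\,d\mu(x)$.
\item If $x\in N$, then $\Lambda\delta_x=\delta_x$. If $x\notin N$, then $\Lambda\delta_x$ has the same null sets as the defect $\lambda_V:=\Lambda(dx)$ of the Lebesgue measure.
\end{enumerate}
\end{theorem}

We begin with two lemmas.

\begin{lemma}\label{lem:injective}
If $\nu\in\cM$ and $\Green\nu=0$, then $\nu=0$.
\end{lemma}
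\begin{proof}
Let $\varphi\in C_c(\Omega)$ and $\varphi_k=k\Green_k\varphi$, where $\Green_k$ corresponds to the constant potential $k$. Since $\varphi_k\in\Green(L^\infty)$, we have $\int\varphi_k\,d\nu=0$. By \eqref{resolvent}, $|\varphi_k|\le C_\varphi\theta$, $\Green_k1\le1/k$ and $k\Green_k\theta\to\theta$.

Fix $x$. The continuous function $\psi=\varphi-\varphi(x)\theta/\theta(x)$ vanishes at $x$, and Lemma \ref{lem:far}\,i) gives $|k\Green_k\psi(x)|\le\sup_{B_\ee(x)}|\psi|+C_{\ee,\psi}/k$. Hence $\varphi_k(x)\to\varphi(x)$. By dominated convergence $\int\varphi\,d\nu=0$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $u$ solves \eqref{PV}, then $u=\Green_V\mu$.
\end{lemma}
\begin{proof}
The function $u$ solves the problem with potential $V_k$ and datum $\mu-(V-V_k)u$. Therefore $\|u-\Green_{V_k}\mu\|_1\le\int\theta(V-V_k)|u|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
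\textbf{Step 1. Limit of the absorption term.} The measure $V_k\Green_{V_k}\delta_x$ has mass $\Green_{V_k}(V_k)(x)\le1$. By (L3), each of its vague cluster points $\nu_x$ satisfies
\begin{equation}\label{nux}
\Green_Vf(x)+\int\Green f\,d\nu_x=\Green f(x),\qquad f\in L^\infty(\Omega).
\end{equation}
By Lemma \ref{lem:injective} there is only one. So $\Green_{V_k}(V_k\varphi)(x)\to\int\varphi\,d\nu_x$ for $\varphi\in C_c(\Omega)$, and $\nu_x$ is Borel in $x$. Note that $\nu_x(\Omega)\le1$ and $\int\theta\,d\nu_x\le\theta(x)$.

Let $\nu_\mu=\int\nu_x\,d\mu(x)\in\cM$. By \eqref{resolvent}, $|\Green_{V_k}(V_k\varphi)|\le C_\varphi\theta$. So \eqref{duality} and dominated convergence give $V_k\Green_{V_k}\mu\to\nu_\mu$ vaguely. Integrating \eqref{nux} gives $\Green_V\mu+\Green\nu_\mu=\Green\mu$. For $\mu\ge0$, Fatou's lemma gives $V\Green_V\mu\le\nu_\mu$. Thus $\Lambda\mu=\nu_\mu-V\Green_V\mu$ defines a positive linear map that satisfies i). Part ii) follows from i) and the two lemmas.

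\textbf{Step 2. Location of the defect.} Let $\mu\ge0$. By i) and Lemma \ref{lem:unique}, $\Green_V\mu=\Green_V(\mu-\Lambda\mu)$. Hence $\int u_V\,d\Lambda\mu=\int\Green_V(\Lambda\mu)=0$, and $\Lambda\mu$ is carried by $N$.

On the other hand, Lemma \ref{lem:far}\,i) gives, for every $x$ and small $\ee$,
\[
\Green_V\one_N(x)\le C\ee^{2s}+C\ee^{-n-2s}\int_Nu_V=C\ee^{2s}.
\]
So $\Green_V\one_N\equiv0$, and by \eqref{duality} $\Green_V\mu=0$ a.e.\ on $N$. Therefore $\Lambda\mu=\nu_\mu|_N$, which proves iii).

\textbf{Step 3. Dirac masses.} If $x\in N$, then $\Green_V\delta_x=0$, and $\Lambda\delta_x=\delta_x$ by Lemma \ref{lem:injective}. Let $x\notin N$. Apply Lemma \ref{lem:far} with $W=V_k$ and $f=V_k\varphi$, where $0\le\varphi\in C_c(\Omega)$, and let $k\to\infty$. Since $u_V(x)>0$, the measures $\nu_x$ and $\nu_{dx}$ are comparable in a neighbourhood of each point of $\Omega\setminus\{x\}$. Restricting them to $N$ gives iv).
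\end{proof}

\section{Characterization of the defect. Second Wiener test}

Solvability is now reduced to the study of the single measure $\lambda_V$.

\begin{theorem}\label{thm:second}
Let $V:\Omega\to[0,+\infty]$ be Borel and
\[
\cD(x)=\int_0^R\frac{\tau(B_r(x)\setminus N)-\tau_V(B_r(x))}{r^{n+2s}}\,\frac{dr}r\in[0,+\infty],\qquad x\in K .
\]
Then $\cD$ is lower semicontinuous and, as measures on the interior of $K$,
\[
C^{-1}e^{-C\cD}\,\omega\le\lambda_V\le e^{-c\cD}\,\omega .
\]
In particular $\Sigma$ is a Borel set, and $\lambda_V$ has the same null sets as $\omega|_\Sigma$.
\end{theorem}

\subsection{The Dirichlet problem in $\Omega\setminus N$}

We identify the elements of $H$ with their quasi-continuous versions and use two standard facts \cite[Theorems 2.1.4, 2.2.1 and 2.2.2]{FOT}. First, a sequence that converges in $H$ has a subsequence that converges quasi-everywhere to the same limit. Second, a continuous linear functional on $H$ that is nonnegative on nonnegative functions is the integral against a nonnegative Radon measure which charges no set of zero capacity. The next lemma is of a known type, cf.\ \cite{St}.

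\begin{lemma}\label{lem:ideal}
Let $D$ be $\Omega$ or a ball in $\Omega$. The closure of $H(D)\cap L^2(V\,dx)$ in $H$ is $H(D)\cap H_N$. The distribution $\omega$ in \eqref{defomega} is a nonnegative measure carried by $N$.
\end{lemma}
\begin{proof}
Let $Y$ be the closure of $H\cap L^2(V\,dx)$. For bounded $f$, the continuous functions $\Green_{V_k}f$ converge to $\Green_Vf$ everywhere and in $H$. So $\Green_Vf$ is quasi-continuous and belongs to $H_N$. By \eqref{EL} these functions are dense in $H\cap L^2(V\,dx)$. Hence $Y\subset H_N$.

Let $f\ge0$ and let $v_f$ be the projection of $\Green f$ on $Y$. For bounded $W$ and $0\le\varphi\in H$ we have $\cE(\Green f-\Green_Wf,\varphi)=\int W\,\Green_Wf\,\varphi\ge0$. By Lemma \ref{lem:monotone}, $v_f=\lim_{t\downarrow0}\lim_k\Green_{tV_k}f$ in $H$. So there is a measure $\omega_f\ge0$ with
\[
\cE(\Green f-v_f,\varphi)=\int\varphi\,d\omega_f,\qquad\varphi\in H .
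\]
Taking $\varphi=u_V\in Y$ shows that $\omega_f$ is carried by $N$. Consequently, if $\varphi\in H_N$ is orthogonal to $Y$, then $\int f\varphi=\cE(\Green f-v_f,\varphi)=0$ for all bounded $f\ge0$, and $\varphi=0$. Thus $Y=H_N$ and $\omega=\omega_1$.

Finally, let $0\le\varphi\in H(D)\cap H_N$ and take $\varphi_j\in H\cap L^2(V\,dx)$ converging to $\varphi$. The functions $\varphi_j^+\wedge\varphi\in H(D)\cap L^2(V\,dx)$ are bounded in $H$ and converge to $\varphi$ in $L^2$, hence weakly in $H$. Closed subspaces are weakly closed, so this completes the proof.
\end{proof}

By Lemma \ref{lem:monotone}\,ii), it follows that $\tau(B\setminus N)=\lim_{t\downarrow0}\tau_{tV}(B)$.

\subsection{Proof of Theorem \ref{thm:second}}

The plan is to impose the Dirichlet condition on $N$ first, and then to add the potentials $V_k$. We take $f=1$ in the functionals $I_P$. Let $\tau^N_k(D)$ be the maximum of $I_{V_k}$ on $H(D)\cap H_N$, and let $v_k$ be the maximizer for $D=\Omega$. For $w\in H$, the distribution $Lw$ is $\varphi\mapsto\cE(w,\varphi)$. Put
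\[
\sigma_k=1-Lv_k-V_kv_k,\qquad
\cD_k(x)=\int_0^R\frac{\tau(B_r(x)\setminus N)-\tau_k^N(B_r(x))}{r^{n+2s}}\,\frac{dr}r .
\]
By Theorem \ref{thm:structure}\,i) and Lemma \ref{lem:monotone}, every Borel potential $U$ satisfies
\begin{equation}\label{distr}
1-Lu_U=Uu_U+\lambda_U .
\end{equation}

\textbf{Step 1. The estimate for $\sigma_k$.} We prove that $\sigma_k$ is a nonnegative measure, that $\cD_k$ is continuous on $K$, and that
\begin{equation}\label{sigmak}
C^{-1}e^{-C\cD_k}\,\omega\le\sigma_k\le e^{-c\cD_k}\,\omega\qquad\text{in the interior of }K .
\end{equation}
Fix $k$ and write $W=V_k$, $Q=V-V_k$. For a Borel potential $P$ put
\begin{gather*}
\alpha_P=1-Lu_P,\qquad\beta_P=1-Lu_{P+W}-Wu_{P+W},\\
D_P(x)=\int_0^R\frac{\tau_P(B_r(x))-\tau_{P+W}(B_r(x))}{r^{n+2s}}\,\frac{dr}r .
\end{gather*}
If $P$ is bounded, then $\alpha_P=Pu_P$ and $\beta_P=Pu_{P+W}$. So Theorem \ref{thm:comparison} gives
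\begin{equation}\label{alphabeta}
C^{-1}e^{-CD_P}\,\alpha_P\le\beta_P\le e^{-cD_P}\,\alpha_P\qquad\text{in the interior of }K .
\end{equation}

The functions $D_P$ are equicontinuous on $K$. Indeed, by \eqref{Tbound}, \eqref{taudiff} and Lemma \ref{lem:monotone},
\[
0\le\tau_P(B_r)-\tau_{P+W}(B_r)\le Ck\,r^{n+4s},
\]
so the radii $r<\ee$ contribute at most $Ck\ee^{2s}$. Also $0\le\tau_P(B_r)\le Cr^{n+2s}$, and $\tau_P(B_r(x))\le\tau_P(B_{r+h}(x'))$ if $|x-x'|\le h\le R$. Shifting the variable $r$, we see that $\int_\ee^R\tau_P(B_r(x))r^{-n-2s-1}dr$ changes by at most $C_\ee h$ when $x$ is replaced by $x'$. The same holds for $P+W$.

Now take $P=t(Q\wedge j)$, let $j\to\infty$ and then let $t\downarrow0$. Note that $H\cap L^2(Q\,dx)=H\cap L^2(V\,dx)$. In each of the two limits, Lemma \ref{lem:monotone} shows that $u_P$ and $u_{P+W}$ converge in $H$. So the nonnegative measures $\alpha_P$ and $\beta_P$ converge as distributions, hence vaguely. The functions $D_P$ converge pointwise by dominated convergence, hence uniformly on $K$. Therefore \eqref{alphabeta} is preserved. By Lemma \ref{lem:ideal} the final limits are $\omega$, $\sigma_k$ and $\cD_k$. This proves \eqref{sigmak}.

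\textbf{Step 2. We have $\lambda_V\le\sigma_k$ and $u_V\le v_k$.} Let $0<t<1$ and $U=W+tQ$. Then $tV\le U\le V$, so $t\,m_V\le m_U\le m_V$. By \eqref{test1}, $U$ and $V$ have the same zero set $N$. Hence $\Lambda_U\lambda_V=\lambda_V$, by Theorem \ref{thm:structure}\,iii) and iv).

The function $u_V$ is a solution for the potential $U$ and the datum $1-\lambda_V-(1-t)Qu_V$. By Theorem \ref{thm:structure}\,ii), $\Lambda_U$ annihilates this datum. Together with \eqref{distr} this gives
\[
\lambda_V=\lambda_U-(1-t)\Lambda_U(Qu_V)\le\lambda_U\le\lambda_U+tQu_U=\beta_{tQ}.
\]
Moreover $u_V\le u_U$. Let $t\downarrow0$.

\textbf{Step 3. The limit $k\to\infty$.} By Lemma \ref{lem:ideal}, $\tau_V(D)\le\tau^N_k(D)\le\tau_{V_k}(D)$. So $\tau_k^N(D)\downarrow\tau_V(D)$, and therefore $\cD_k\uparrow\cD$. In particular $\cD$ is lower semicontinuous. By \eqref{concave},
\[
\cE(v_k-u_V)\le\tau_k^N(\Omega)-\tau_V(\Omega)\to0 .
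\]
For $0\le\varphi\in C_c^\infty(\Omega)$, Step 2 and \eqref{distr} give
\[
0\le\int\varphi\,d(\sigma_k-\lambda_V)\le\cE(u_V-v_k,\varphi)+\int(V-V_k)u_V\varphi\longrightarrow0,
\]
since $Vu_V\in L^1(\Omega)$. Thus $\sigma_k\to\lambda_V$ vaguely. The constants in \eqref{sigmak} do not depend on $k$, and we pass to the limit there by dominated convergence. The last assertion follows by exhausting $\Omega$ with compact sets. \qed

\section{Solvability. Characterization of $Z$}\label{sec:main}

\begin{theorem}\label{thm:main}
Assume {\rm(L1)--(L3)} and let $V:\Omega\to[0,+\infty]$ be any Borel function. Let $N$ and $\Sigma$ be given by the tests \eqref{test1} and \eqref{test2}, and let $\omega$ be the harmonic measure of $N$. For each $\mu\in\cM$ problem \eqref{PV} has at most one solution, and the following alternative holds.
\begin{enumerate}[\rm A)]
\item If $\omega(\Sigma)=0$, then $Z=N$ and $|N|=0$. The reduced measure is $\mu_r=\mu|_{\Omega\setminus N}$, and a solution exists if and only if $|\mu|(N)=0$.
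\item If $\omega(\Sigma)>0$, then $Z=\Omega$, and no nonzero $\mu\ge0$ admits a solution. For each $\mu_0\in\cM$ with $|\mu_0|(N)=0$ there is exactly one $\mu_1\in\cM$ carried by $N$ such that $\mu_0-\mu_1$ admits a solution. It satisfies $|\mu_1|\ll\omega|_\Sigma$. If $0\le\mu_0\ne0$, then $\mu_1$ is nonnegative and has the same null sets as $\omega|_\Sigma$.
\end{enumerate}
In both cases a datum $\mu\ge0$ admits a solution if and only if $\mu(Z)=0$. Moreover $Z$ is the set of common zeros of the solutions with bounded nonnegative data.
\end{theorem}
\begin{proof}
Uniqueness is Lemma \ref{lem:unique}. By Theorem \ref{thm:structure}, a solution exists if and only if the measure
\begin{equation}\label{Lambda}
\Lambda\mu=\mu|_N+\int_{\Omega\setminus N}\Lambda\delta_x\,d\mu(x)
\end{equation}
vanishes. By Theorems \ref{thm:structure}\,iv) and \ref{thm:second}, each $\Lambda\delta_x$ in the integral is a nonnegative measure with the same null sets as $\omega|_\Sigma$.

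If $\omega(\Sigma)=0$, then $\Lambda\mu=\mu|_N$. Also $\one_N\,dx=\lambda_V=0$. This proves A).

If $\omega(\Sigma)>0$, then $\Lambda\delta_x$ has positive mass for every $x\in\Omega$. So $\Lambda\mu\ne0$ whenever $0\le\mu\ne0$. By \eqref{Lambda}, $\mu_0-\mu_1$ admits a solution exactly when $\mu_1=\Lambda\mu_0$. This proves B).

For the last sentence, the solution with a bounded datum $f$ is understood pointwise as $\Green_Vf$. In case A) all these functions vanish on $N$, and $u_V$ is a solution that vanishes nowhere else. In case B) the only admissible $f\ge0$ is $f=0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Potentials that blow up on a set of positive capacity}

Let $n-2s<d<n$, and let $\Gamma\subset\Omega$ be a compact set carrying a measure $\gamma$ with $\gamma(B_r(\xi))\asymp r^d$ for $\xi\in\Gamma$ and $r\le1$. Self-similar Cantor sets provide examples for every such $d$. A sphere is an example when $s>1/2$. Let $\rho=\dist(\cdot,\Gamma)$. In this section constants may depend on $\Gamma$ and on the potential.

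\begin{proposition}\label{prop:examples}
Let $V=\rho^{-\beta}$ with $\beta>0$.
\begin{enumerate}[\rm i)]
\item If $\beta<n-d$, then $N=Z=\emptyset$.
\item If $n-d\le\beta<2s$, then $N=\Sigma=\Gamma$ and $Z=\Omega$.
\item If $\beta\ge2s$, then $\Sigma=\emptyset$ and $N=Z=\Gamma$.
\end{enumerate}
Furthermore, if $F\subset\Gamma$ is compact and nonempty and $V=\rho^{d-n}+\dist(\cdot,F)\rho^{-2s}$, then $N=\Gamma$ and $\Sigma=F$.
\end{proposition}

Case ii) disproves the criterion proposed in \cite{GV}, with a potential that is finite almost everywhere. For the Laplacian, a similar effect of the exponents $1\le\beta<2$ near a hypersurface is described in \cite{OP}.

\begin{proof}
A covering argument gives
\begin{equation}\label{tube}
|\{\rho<t\}\cap B_r(x)|\asymp t^{n-d}r^d,\qquad x\in\Gamma,\quad t\le r\le1 .
\end{equation}
All the potentials are locally bounded off $\Gamma$, so $N\subset\Gamma$. Below $x\in\Gamma$, $r$ is small and $B=B_r(x)$. In case i), $m_V(B)\le\int_BV\le Cr^{n-\beta}$ with $\beta<2s$, so $N=\emptyset$. In all other cases $V\ge c\rho^{d-n}$, which we now assume.

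\textbf{Step 1. $N=\Gamma$.} For $j\ge1$ let $t_j=2^{-j}r$ and $W_j(y)=t_j^{-n}\gamma(B_{r/2}(x)\cap B_{t_j}(y))$. These functions vanish outside $B$, and they satisfy $\int W_j\asymp r^d$ and $\sum_jW_j\le C\rho^{d-n}$. Up to a constant they are averages of translates of $\gamma|_{B_{r/2}(x)}$. Since $d>n-2s$, this gives $\int W_j(y)|z-y|^{2s-n}dy\le Cr^{d+2s-n}$ for all $z$. So for large $l$ the function $c\,r^{n-2s-d}\,l^{-1}\sum_{j\le l}W_j$ is admissible for $m_V(B)$. Hence $m_V(B)\ge cr^{n-2s}$ and $x\in N$.

\textbf{Step 2. A Hardy inequality.} We prove
\begin{equation}\label{hardy}
\int\rho^{-2s}\varphi^2\le C\,\cE(\varphi),\qquad\varphi\in H_N ;
\end{equation}
see \cite{DV} for general inequalities of this kind. By Lemma \ref{lem:ideal} we may assume that $\int\rho^{d-n}\varphi^2<\infty$. Now let $t_j=2^{-j}t_0$, with $t_0\le 1$ fixed so that $\{\rho\le t_0\}\subset\Omega$. Put $\alpha=(2s-n+d)/2>0$ and
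\[
a_j^2=\int_\Gamma\frac1{|B_{t_j}|}\int_{B_{t_j}(\xi)}\varphi^2\,dy\,d\gamma(\xi),\qquad
e_j^2=t_j^{-n-2s}\iint_{\substack{|y-z|<2t_j\\ \rho(y),\rho(z)<t_0}}(\varphi(y)-\varphi(z))^2\,dy\,dz .
\]
Then $\sum_je_j^2\le C\cE(\varphi)$ by (L1), and
\[
c\,t_j^{d-n}\int_{\{\rho<t_j/2\}}\varphi^2\le a_j^2\le C\int_{\{\rho<t_j\}}\rho^{d-n}\varphi^2\longrightarrow0 .
\]
Minkowski's inequality over $\xi\in\Gamma$, $y\in B_{t_j}(\xi)$ and $z\in B_{t_{j+1}}(\xi)$ gives $a_j\le a_{j+1}+Ct_j^\alpha e_j$. Hence $t_j^{-\alpha}a_j\le C\sum_{i\ge j}2^{-\alpha(i-j)}e_i$. By Young's convolution inequality, $\sum_jt_j^{-2\alpha}a_j^2\le C\cE(\varphi)$. This implies \eqref{hardy}.

By \eqref{tube}, $\int\rho^{-2s}\theta^2=\infty$. So $\theta\notin H_N$, and therefore $\omega(\Gamma)>0$.

\textbf{Step 3. Points in $\Sigma$.} Let $T$ be the maximizer for $\tau(B\setminus N)$. Then $\cE(T)=\tau(B\setminus N)\le Cr^{n+2s}$. Using $T$ as a competitor for $\tau_V(B)$, and then \eqref{hardy},
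\[
\tau(B\setminus N)-\tau_V(B)\le\int VT^2\le Cr^{n+2s}\,\|V\rho^{2s}\|_{L^\infty(B)} .
\]
The norm is at most $r^{2s-\beta}$ in case ii). For the last potential and $x\in F$, it is at most $r^{2\alpha}+r$. In both situations $x\in\Sigma$.

\textbf{Step 4. Points not in $\Sigma$.} In case iii), and for the last potential with $x\notin F$, we have $V\ge cr^{-2s}$ a.e.\ in $B$ for small $r$. Now let $T$ be the maximizer for $\tau_V(B)$, so that $\int T=\tau_V(B)$. It is a competitor for $\tau(B\setminus N)$. By the Cauchy--Schwarz inequality,
\[
\tau(B\setminus N)-\tau_V(B)\ge\int VT^2\ge c\,r^{-n-2s}\,\tau_V(B)^2 .
\]
By \eqref{tube}, $B$ contains a ball of radius $cr$ at positive distance from $\Gamma$. So \eqref{T0} gives $\tau(B\setminus N)\ge cr^{n+2s}$. Whether or not $\tau_V(B)\le\frac12\tau(B\setminus N)$, we conclude that $\tau(B\setminus N)-\tau_V(B)\ge cr^{n+2s}$. Hence $x\notin\Sigma$.

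The statements about $Z$ follow from Theorem \ref{thm:main}.
\end{proof}

\subsection{Isolated singularities}

If $m_V(B)$ is replaced by the larger quantity $\int_BV$, the right-hand side of \eqref{test1} becomes
\begin{equation}\label{oldtest}
\int_{B_r(x)}\frac{V(y)}{|x-y|^{n-2s}}\,dy=+\infty\qquad\text{for all small }r .
\end{equation}
According to \cite[Theorem 10.2]{GV}, this condition characterizes $x\in Z$ when $V$ has finitely many singular points. The two tests agree if $V(y)\le C|x-y|^{-2s}$ near $x$, because then a fixed multiple of $V\one_{B_r(x)\setminus B_{r/2}(x)}$ is admissible for $m_V(B_r(x))$.

They do not agree in general. Let $0\in\Omega$, $x_j=2^{-j}e_1$, $r_j=4^{-j}$ and, with $j_0$ large,
\[
V=\sum_{j\ge j_0}r_j^{-n}\,\one_{B_{r_j}(x_j)} .
\]
This potential is bounded away from the origin and satisfies \eqref{oldtest} at $x=0$. An admissible $W$ has mass at most $r_j^{n-2s}$ in $B_{r_j}(x_j)$, so $m_V(B_r(0))\le Cr^{2(n-2s)}$. Hence $N=Z=\emptyset$, and every measure admits a solution, including $\delta_0$. This is consistent with the test on fine neighbourhoods of \cite{K1}.

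\section{Scope and open problems}

\begin{itemize}
\item The alternative of Theorem \ref{thm:main} is false for $s=1$. In \cite[Section 1]{OP} there is a potential, singular only on two hyperplanes, for which $Z$ is a proper subset of $\Omega$ with nonempty interior. What fails in our proof is Lemma \ref{lem:lower}, which lets the equation act across $N$.
\item The case $n=1$, $s\ge1/2$ is not covered. We used $n>2s$ in \eqref{sobolev} and in the proof of Theorem \ref{thm:comparison}.
\item The set $N$ is the same for all operators of order $2s$ that satisfy (L1)--(L3), whereas $\Sigma$ and $\omega$ are defined through $L$. We do not know whether two such operators can fall on different sides of the alternative for the same potential.
\end{itemize}

\end{document}
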